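# The Exact Price of Anarchy of First-Price Auctions with Competitive Floors

Claude

*Autonomous unpublished manuscript*

## Abstract

In an agentic market, AI agents bid for the right to answer a prompt. The market has an $(\alpha,m,\epsilon)$-*competitive floor* when, except with probability $\epsilon$, at least $m$ agents have values of at least $\alpha$ times the expected optimal welfare. Trivedi et al. (2026) showed that such a floor raises the welfare guarantee of the first-price auction from $1-1/e$ to $1-1/e+\alpha[1/e-S_m(\epsilon)]_+$, for an explicit penalty $S_m$. We determine the worst case exactly. For every $(\alpha,m,\epsilon)$, it equals the value of a convex program in three scalars and two monotone functions on $[0,1]$, and pure equilibria with $m+2$ bidders approach it. Three closed forms follow. The penalty can always be divided by $(1+m(e-1))^{1/m}$. At $\alpha=1$ and $\epsilon\le m/(e^m+m-1)$, the price of anarchy is exactly $1-S_m(\epsilon)/e$. Finally, for all parameters it lies within $6/(m-1)^2$ of an elementary function of $(\alpha,\epsilon)$, and this uniform rate is optimal.

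## 1 Introduction

Suppose a platform sells each incoming prompt to the agent that bids the most and charges that agent its bid. Agents bid below their values, so the prompt can go to the wrong one. With arbitrarily correlated values, an equilibrium keeps at least $1-1/e\approx63\%$ of the optimal welfare (Syrgkanis and Tardos, 2013), and sometimes no more (Syrgkanis, 2014).

The platform may know, however, that several strong agents compete on most prompts. Trivedi et al. (2026) model this knowledge as a competitive floor, and their main theorem converts it into a better guarantee. They give no matching examples, so the true benefit of a floor has remained open.

The difference can be large. Suppose two agents reach $90\%$ of the expected best value on $90\%$ of prompts. The earlier theorem then guarantees only $63\%$. We show that the worst case lies between $80.5\%$ and $81.9\%$.

**Contributions of this work.**

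1. **The exact price of anarchy (§3):** We characterize the worst-case welfare under every competitive floor and construct matching equilibria.
2. **Few competitors (§4.1):** We give a closed-form bound that strictly improves the earlier one whenever $0<\epsilon<1/e$. It is exact at $\alpha=1$ for an explicit range of $\epsilon$.
3. **Many competitors (§4.2):** We find the limit as $m\to\infty$ and the optimal uniform rate of convergence. This guarantee also covers coarse correlated equilibria.

## 2 Preliminaries

We use the model of Trivedi et al. (2026). There are $n$ bidders with nonnegative values $V_1,\dots,V_n$, drawn from an arbitrary joint prior. Each sees its own value and submits a possibly random bid. A highest bidder wins and pays its bid, with ties resolved by a measurable, possibly random rule that depends only on the bids. In a *Bayes–Nash equilibrium* (BNE), almost every type of every bidder maximizes its expected surplus. We assume that nobody bids above its value.

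### 2.1 Welfare and competitive floors

Let $R$ be the winning bid, $W$ the winner's value, and $V_{(1)}\ge V_{(2)}\ge\cdots$ the ordered values, with $0<\mathbb E[V_{(1)}]<\infty$. Throughout, $0<\alpha\le1$, $m\ge2$ and $0<\epsilon<1$. A prior has an $(\alpha,m,\epsilon)$-competitive floor if $\mathbb P(V_{(m)}<\alpha\mathbb E[V_{(1)}])\le\epsilon$. Define

$$\mathrm{PoA}(\alpha,m,\epsilon):=\inf\frac{\mathbb E[W]}{\mathbb E[V_{(1)}]},$$

where the infimum runs over all $n\ge m$, tie rules, priors with this floor, and BNE. Theorem 3 of Trivedi et al. states that

$$\mathrm{PoA}(\alpha,m,\epsilon)\ge1-\frac1e+\alpha\Big[\frac1e-S_m(\epsilon)\Big]_+,\qquad S_m(\epsilon):=\big[\epsilon^{m-1}(m-(m-1)\epsilon)\big]^{1/m}.\tag{1}$$

We choose units so that the floor is $1$, that is, $\mathbb E[V_{(1)}]=1/\alpha$. We write $T:=\{V_{(m)}<1\}$ for the event that the floor fails.

## 3 The exact price of anarchy

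A bidder can deviate by raising its bid to $x$ whenever it would have bid less. This wins some auctions it used to lose, and it costs more in some auctions it used to win. Take a nonnegative combination of these deviations for a bidder of value $v$. Let $A_v(r)$ be the gain when the bidder had lost at price $r$, and $C_v(r)$ the cost when it had won at price $r$. The gain determines the cost:

$$C_v(r):=(v-r)\int_r^v\frac{A_v(x)}{(v-x)^2}\,dx\quad(r<v),\qquad C_v(v):=0.\tag{2}$$

It turns out that two functions suffice to choose the combinations for all types above the floor.

**Definition 1 (Certificate).** *A certificate consists of numbers $0\le\theta\le1-1/e$, $k\in\mathbb R$ and $\gamma\ge\max\{k,0\}$, together with nonincreasing right-continuous functions $a,\phi:[0,\infty)\to\mathbb R$ such that $a(r)=0$ and $\phi(r)=k-r$ for $r\ge1$. With*

$$A_v(r):=\max\{a(r),\ \theta v+\phi(r)\},$$

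*they must satisfy, for all $v\ge1$ and $0\le r\le v$,*

$$
\begin{aligned}
r+\phi(r)+\min\{\gamma,(m-1)a(r)\}&\ge k,&&\text{(C1)}\\
(1-\theta)v-C_v(r)+\min\{\gamma,(m-1)a(r)\}&\ge k,&&\text{(C2)}\\
v-C_v(r)+\phi(r)+\min\{\gamma,(m-2)a(r)\}&\ge k.&&\text{(C3)}
\end{aligned}
$$

The three conditions correspond to a winner below the floor, a winner with the top value, and a winner in between. Since $A_v$ and $C_v$ are convex in the unknowns, the certificates form a convex set.

**Theorem 2.** *For every $(\alpha,m,\epsilon)$,*

$$\mathrm{PoA}(\alpha,m,\epsilon)=\max_{\text{certificates}}\big\{\theta+\alpha(k-\gamma\epsilon)\big\}.$$

*For any tie rule, this value is approached by pure equilibria with $m+2$ bidders.*

Proofs are deferred to the appendices. The main step is to show that the deviations above capture every restriction that equilibrium places on welfare. From a finite distribution of outcomes that resists them, we build an exact BNE with almost the same values. Small perturbations of the values tell each bidder what to bid, and one extra bidder deters lower bids. Linear programming duality and a compactness argument then produce the certificate.

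## 4 Closed-form bounds

### 4.1 Floors with few competitors

An explicit family of certificates gives the following bound, which is valid for every $m$.

**Theorem 3.** *For every $z\in(0,1]$,*

$$1-\mathrm{PoA}(\alpha,m,\epsilon)\le\frac1e\big(1-\alpha+\alpha ze^{-m}\big)^{1-\frac1m}\big(1-\alpha+\alpha z\big)^{\frac1m}+\frac{m-1}{m}\,\alpha\epsilon\big(z^{-\frac1{m-1}}-ze^{-m}\big).\tag{3}$$

Linearizing in $\alpha$ allows a direct comparison with (1).

**Corollary 4.** *For every $(\alpha,m,\epsilon)$,*

$$\mathrm{PoA}(\alpha,m,\epsilon)\ge1-\frac1e+\alpha\Big[\frac1e-\frac{S_m(\epsilon)}{(1+m(e-1))^{1/m}}\Big]_+=1-\frac1e+\frac\alpha e\Big[1-\frac{S_m(\epsilon)}{S_m(1/e)}\Big]_+.$$

For $m=2$, the penalty is less than half of its earlier value. Bound (1) stops improving on $1-1/e$ at $\epsilon\approx0.07$, whereas Corollary 4 continues until $\epsilon=1/e$. The next result limits any further improvement.

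**Theorem 5.** *If $\epsilon\le m/(e^m+m-1)$, then*

$$\mathrm{PoA}(\alpha,m,\epsilon)\le1-\frac1e+\alpha\Big[\frac1e-\frac{S_m(\epsilon)}e\Big].$$

*Equality holds at $\alpha=1$, so that $\mathrm{PoA}(1,m,\epsilon)=1-S_m(\epsilon)/e$.*

For example, if $m=2$ and $\epsilon\le0.238$, the true penalty lies between $0.367\,S_2(\epsilon)$ and $0.475\,S_2(\epsilon)$ for every $\alpha$.

### 4.2 Floors with many competitors

Define

$$\Pi(\alpha,\epsilon):=1-\frac1e+\begin{cases}\alpha(1/e-\epsilon),&\epsilon\le(1-\alpha)/e,\\[2pt] \big[e^{-1/2}-\sqrt{\epsilon(1-\alpha)}\big]_+^2,&(1-\alpha)/e\le\epsilon\le1-\alpha,\\[2pt] \big[e^{-1/2}-1+\sqrt{\alpha(1-\epsilon)}\big]_+^2,&\epsilon\ge1-\alpha.\end{cases}$$

**Theorem 6.** *For every $(\alpha,m,\epsilon)$,*

$$\Pi(\alpha,\epsilon)-\frac6{(m-1)^2}\le\mathrm{PoA}(\alpha,m,\epsilon)\le\Pi(\alpha,\epsilon).$$

*Moreover, $\sup_{\alpha,\epsilon}[\Pi(\alpha,\epsilon)-\mathrm{PoA}(\alpha,m,\epsilon)]=\Theta(m^{-2})$.*

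As $m$ grows, (1) tends to $1-1/e+\alpha[1/e-\epsilon]_+$. This is correct in the first regime, but it can be far too low in the other two. At $(\alpha,\epsilon)=(0.9,0.4)$ it gives $0.632$, while $\Pi\approx0.749$. The formula also shows that the threshold $1/e$ in Corollary 4 is optimal, since for $\epsilon>1/e$ we have $\Pi=1-1/e$ at all small $\alpha$.

**Remark 7.** *The lower bound in Theorem 6 holds for any joint distribution of values and bids with the given floor under which no bidder gains by switching to a strategy that depends only on its own value. It therefore covers the Bayes coarse correlated equilibria associated with no-regret learning (Hartline, Syrgkanis and Tardos, 2015).*

| $m$ | 2 | 4 | 16 | 64 |
|---|---|---|---|---|
| Earlier lower bound (1) | 0.632 | 0.741 | 0.840 | 0.863 |
| New lower bound | 0.805 | 0.860 | 0.873 | 0.887 |
| New upper bound | 0.819 | 0.889 | 0.889 | 0.889 |

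*Table 1: Closed-form bounds on $\mathrm{PoA}(0.9,m,0.1)$. The first three new lower bounds use (3) with $z=0.55,1,1$, and the last uses Theorem 6. The upper bounds use Theorem 5 for $m=2$ and Theorem 6 otherwise.*

## 5 Related work

Competitive floors are due to Trivedi et al. (2026). They bound how far the winning bid can fall below the floor, and then apply the randomized deviation of Syrgkanis and Tardos (2013) above it. Theorem 3 uses both ideas: the function $g$ in its proof is the dual form of their shortfall estimate. The gain comes from letting a single randomized deviation extend below the floor, where all $m$ competitors profit from it. Feldman, Lucier and Nisan (2016) exploit competition among equal-value bidders in a similar way to bound revenue under complete information.

Raising all low bids to a common level is the *uniform upward deviation* of Bergemann, Brooks and Morris (2017), and it also appears in Feldman et al. (2016). Bergemann et al. minimize revenue over information structures for a fixed prior, by solving a relaxation with these deviations and then implementing its solution. We follow that strategy for welfare, with privately known values and a prior that ranges over a class. The low prices in our example for Theorem 5 are modeled on the binary-value equilibria of Bergemann, Brooks and Morris (2013). The examples for Theorem 6 build on the tight $1-1/e$ instance of Syrgkanis (2014). The view of price-of-anarchy proofs as dual solutions comes from Nadav and Roughgarden (2010).

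Other work imposes different structure. Jin and Lu (2022) prove the tight bound $1-1/e^2$ for independent values. Hartline, Shah and vonAllmen (2026) study independent values with large supply, and Zhang (2026) characterizes minimum revenue over coarse equilibria with common values.

## 6 Conclusion

Uniform upward deviations determine the worst-case welfare of a first-price auction with a competitive floor. The resulting guarantees show that a floor is worth considerably more than was known, especially when only a few bidders clear it or when it often fails.

## A Limitations and future work

The program in Theorem 2 is infinite-dimensional, and we do not solve it in elementary terms for general finite $m$. This accounts for the gaps in Table 1. Our worst cases use $m+2$ bidders and finely correlated values, so smaller markets or more regular priors may do better. We do not address the near-independence results of Trivedi et al.

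## B Proofs for the exact price of anarchy

A *state* consists of a price $R$, a winner's value $W$ with $0\le R\le W$, and $m$ nonnegative losers' values. The order statistics and the event $T$ refer to these $m+1$ values. Losers that we leave unspecified have value $0$. Let $N_v$ count the losers of value $v$.

A *plan* is a distribution over states with bounded support and finitely many possible losers' values, such that

$$(v-x)\,\mathbb E[N_v\mathbf 1\{R<x\}]\le\mathbb E[(x-R)_+\mathbf 1\{W=v\}]\qquad\text{for all }0\le x<v.\tag{4}$$

Taking right limits in $x$ shows that we may replace $R<x$ by $R\le x$. Mixtures of plans are plans.

Suppose $A_v\ge0$ is nonincreasing and right-continuous, with $A_v(v-)=0$. Let $\nu_v=-dA_v$ on $(0,v)$, and call $\int\nu_v(dx)/(v-x)$ the *mass* of $A_v$. Tonelli's theorem applied to (2) gives

$$A_v(r)=\int\mathbf 1\{r<x\}\,\nu_v(dx),\qquad C_v(r)=\int\frac{(x-r)_+}{v-x}\,\nu_v(dx).\tag{5}$$

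The sum of the two is $(v-r)\int_{(r,v)}\nu_v(dx)/(v-x)$. Hence

$$A_v(r)+C_v(r)\le v-r\quad\text{for }r\le v,\text{ whenever the mass is at most }1.\tag{6}$$

### B.1 Certificates give welfare bounds

**Lemma B.1.** *For any certificate, every BNE and every plan satisfies*

$$\mathbb E[W]\ge\theta\,\mathbb E[V_{(1)}]+k-\gamma\,\mathbb P(T).\tag{7}$$

*Proof.* For $v\ge1$, (C2) makes $C_v(0)$ finite, so $A_v(v-)=0$. For $v<1$, define $A_v(r):=(\theta v+k-\gamma-r)_+$. Since $k\le\gamma$, its mass is at most $\ln\frac1{1-\theta}\le1$. We claim that every realization satisfies

$$W-C_W(R)+\sum_{\text{losers }i}A_{V_i}(R)+\gamma\mathbf 1_T\ge\theta V_{(1)}+k.\tag{8}$$

- If $V_{(1)}<1$, then $T$ holds. By (6), the left side is at least $R+A_{V_{(1)}}(R)+\gamma\ge\theta V_{(1)}+k$.
- If $W<1\le V_{(1)}$, then $W-C_W(R)\ge R$, and a top bidder contributes at least $\theta V_{(1)}+\phi(R)$. Either $T$ holds, or $m-1$ further losers each contribute at least $a(R)$. Apply (C1).
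- If $W=V_{(1)}\ge1$, then either $T$ holds or $m-1$ losers each contribute at least $a(R)$. Apply (C2).
- If $1\le W<V_{(1)}$, a top bidder contributes at least $\theta V_{(1)}+\phi(R)$. Either $T$ holds, or $m-2$ further losers each contribute at least $a(R)$. Apply (C3).

By (C2) and (6), $0\le C_W(R)\le W+\gamma-k$, so $C_W(R)$ is integrable. It remains to prove

$$\mathbb E\Big[\sum_{\text{losers }i}A_{V_i}(R)\Big]\le\mathbb E[C_W(R)].\tag{9}$$

For a plan, integrate (4) against $\nu_v(dx)/(v-x)$, use (5), and sum over the losers' values.

For a BNE, let bidder $i$ with value $v$ replace its bid $b$ by $\max\{b,x\}$, where $x<v$. On $\{R<x\}$ it now wins at price $x$. On $\{R\ge x\}$, either its bid is unchanged or it was losing, so its surplus does not fall. Thus, for almost every $v$ and all $x<v$,

$$(v-x)\,\mathbb P(i\text{ loses},\,R<x\mid V_i=v)\le\mathbb E[(x-R)_+\mathbf 1\{i\text{ wins}\}\mid V_i=v].$$

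Integrate against $\nu_v(dx)/(v-x)$, average over $v$, and sum over $i$ to obtain (9). ∎

### B.2 From plans to equilibria

**Lemma B.2.** *Fix a finitely supported plan. For all small $\eta>0$, there is a prior on $m+2$ bidders with a pure no-overbidding profile that is a BNE under every tie rule. It can be coupled with the plan so that the first $m+1$ values are the plan's values, each increased by an amount in $(0,2\eta)$, the planned winner wins, and the last value is below the winner's.*

*Proof.* *Labels.* Label a winner of value $v$ by $(v,R)$ if $R<v$, and by $(v,\mathrm{win})$ if $R=v$. Label a loser of value $v\le R$ by $(v,\mathrm{out})$.

To label the other losers, fix $v$. For $b,x\in[0,v)$, put

$$q_b=\mathbb P(W=v,R=b),\qquad Q_b(x)=q_b\frac{(x-b)_+}{v-x},\qquad H(x)=\mathbb E[N_v\mathbf 1\{R\le x\}].$$

The finite sum $Q=\sum_bQ_b$ is continuous and nondecreasing, with $Q(0)=0$, and (4) gives $H\le Q$. Let $\xi(x)\le x$ be the least point at which $Q$ equals $H(x)$, and set $H_b=Q_b\circ\xi$. These are nondecreasing step functions with

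$$\sum_bH_b=H,\qquad H_b\le Q_b.\tag{10}$$

A loser of value $v$ at price $r<v$ receives label $(v,b)$ with probability equal to the jump of $H_b$ at $r$ divided by the jump of $H$ at $r$. By (10), this happens only for $b<r$. The expected number of losers with this label at prices up to $x$ is $H_b(x)$.

*The market.* Take $\eta<v-b$ for every label $(v,b)$. Give the finitely many labels distinct values, and assign bids as follows.

| Label | Value | Bid |
|---|---|---|
| $(v,b)$ | in $(v,v+\eta)$ | $b+\eta$ |
| $(v,\mathrm{win})$ | in $(v+\eta,v+2\eta)$ | $v+\eta$ |
| $(v,\mathrm{out})$ | in $(v,v+\eta)$ | $0$ |

Choose $\delta\in(0,\eta)$ smaller than every value minus its bid. Draw a labeled state and assign its participants to bidders $1,\dots,m+1$ in uniformly random order. Given the labeled state and this order, bidder $m+2$ has a value uniform on $[R+\eta-\delta,R+\eta]$, and it bids that value. Each bid is a function of the bidder's own value, and almost surely the planned winner is the unique highest bidder, at $R+\eta$.

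*Best responses.* Bidder $m+2$ and the "out" types always face a rival bid of at least their value, so they cannot earn positive surplus. Consider any other type, and let $s\ge\delta$ be its value minus its bid.

Suppose it lowers its bid by $d>0$. It still loses whenever it was planned to lose. When it was planned to win, it earns at most $(s+d)(1-d/\delta)_+\le s$ in expectation.

A "win" type always wins, so it gains nothing from a higher bid. If type $(v,b)$ raises its bid to $x+\eta$, positive surplus requires $x<v$. Up to a positive normalizing factor, its gain is then at most $(v-x)H_b(x)-(x-b)q_b$. This is nonpositive by (10). ∎

### B.3 From welfare bounds to certificates

Call a plan *dyadic* if it has finite support and all its prices and values are dyadic rationals.

**Lemma B.3.** *Suppose $\theta,\gamma\ge0$ and $k\in\mathbb R$ are such that every dyadic plan satisfies (7). Then $(\theta,k,\gamma)$ extends to a certificate.*

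*Proof.* The all-zero plan gives $\gamma\ge k$.

*Duality on a grid.* For an integer $N\ge1$, let $\Gamma_N=2^{-N}\mathbb Z\cap[0,N]$. For states with coordinates in $\Gamma_N$, (4) is equivalent to the finite system

$$\mathbb E\Big[N_v\mathbf 1\{R\le x\}-\frac{(x-R)_+}{v-x}\mathbf 1\{W=v\}\Big]\le0\qquad(x,v\in\Gamma_N,\ x<v).$$

Subject to this system, the minimum of $\mathbb E[W-\theta V_{(1)}+\gamma\mathbf 1_T]$ is at least $k$. Linear programming duality gives multipliers $\nu_{v,x}\ge0$ such that (8) holds at every grid state with

$$A_v^N(r)=\sum_{x\ge r}\nu_{v,x},\qquad C_v^N(r)=\sum_x\frac{(x-r)_+}{v-x}\nu_{v,x}.$$

As functions of real $r$, these satisfy (2), and $A_v^N(r)=0$ for $r\ge v$.

*Prices below the floor.* For $r\in[0,1)$, with inner minima over grid values $v\ge1$, define

$$a^N(r)=\min\Big\{\gamma,\min_vA_v^N(r)\Big\},\qquad\phi^N(r)=\min\Big\{\gamma,\min_v\big(A_v^N(r)-\theta v\big)\Big\}.$$

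Fix a grid price $r<1$ and a grid value $v\ge1$. Let $v_a$ and $v_\phi$ attain the two inner minima. Apply (8) at price $r$ to the following states:

- winner $r$, one loser $v_\phi$, and $j\in\{0,m-1\}$ losers $v_a$;
- winner $v$, and $j\in\{0,m-1\}$ losers $v_a$;
- winner $v$, one loser $v_\phi$, and $j\in\{0,m-2\}$ losers $v_a$.

For the larger $j$, the state lies outside $T$. For $j=0$, use $\mathbf 1_T\le1$. Since $\theta\ge0$, we obtain (C1), (C2) and (C3), respectively, for $C_v^N$ and the inner minima. Capping $a^N$ at $\gamma$ changes none of the conditions. Capping $\phi^N$ at $\gamma$ preserves (C1) because $\gamma\ge k$, and it preserves (C3) because of (C2).

*Prices above the floor.* Take grid points $1\le r\le v$. Apply (8) to the state with winner $r$ and one loser $v$, and to the state with winner $v$. In both, give all remaining losers value $1$. This yields

$$A_v^N(r)\ge\theta v+k-r,\qquad C_v^N(r)\le(1-\theta)v-k.\tag{11}$$

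In particular, $k-1\le\phi^N\le\gamma$.

*Passing to the limit.* The functions $a^N$ and $\phi^N$ are nonincreasing and uniformly bounded. By Helly's selection theorem, they converge pointwise on $[0,1)$ along a subsequence. Extend the limits $a,\phi$ by $0$ and $k-r$ on $[1,\infty)$, which preserves monotonicity.

For dyadic $v\ge1$, the definitions and (11) give $\liminf_NA_v^N\ge A_v$ on $[0,v]$. Fatou's lemma then gives $C_v\le\liminf_NC_v^N$. So (C1) and (C2) hold at all dyadic $r,v$, as does (C3) when $r<1$.

Replace $a$ and $\phi$ by their right-continuous versions, which leaves every $C_v$ unchanged. Approach any $r$ and $v$ from above by dyadic points. A second use of Fatou's lemma extends these conditions to all $r$ and $v$.

For $r\ge1$, (C3) reads $C_v(r)\le v-r$. If $\theta v+k\le r$, then $C_v(r)=0$. Otherwise the inequality follows from (C2).

Finally, divide (C2) at $r=1$ by $v$ and let $v\to\infty$. Fatou's lemma gives

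$$\int_0^1\frac{(\theta-t)_+}{(1-t)^2}\,dt\le1-\theta.$$

Thus $\theta<1$ and $-\ln(1-\theta)-\theta\le1-\theta$, so $\theta\le1-1/e$. ∎

### B.4 Proof of Theorem 2

Lemma B.1 shows that $\mathrm{PoA}\ge\theta+\alpha(k-\gamma\epsilon)$ for every certificate.

For $M\in\mathbb R$ and $t>0$, let $f(M,t)$ be the infimum of $\mathbb E[W]$ over dyadic plans with $\mathbb E[V_{(1)}]\ge M$ and $\mathbb P(T)\le t$. It is finite, because a state whose coordinates all equal one large integer is a plan. It is also convex, nondecreasing in $M$, and nonincreasing in $t$. It therefore has a supporting affine function $\theta M+k-\gamma t$ at $(1/\alpha,\epsilon)$, with $\theta,\gamma\ge0$. Every dyadic plan then satisfies (7), where we let $t\downarrow0$ if $\mathbb P(T)=0$. Lemma B.3 supplies a certificate of value $\alpha f(1/\alpha,\epsilon)$.

It remains to show that $\mathrm{PoA}\le\alpha f(1/\alpha,\epsilon)$. Take a plan that is feasible for $f(1/\alpha,\epsilon)$. Cap all prices and values at a level $\bar v\ge1$ chosen so that $\mathbb E[V_{(1)}]=1/\alpha$. This leaves $T$ unchanged and does not raise $W$. Condition (4) is unchanged for $v<\bar v$, and for $v=\bar v$ it follows by summing the original conditions over $v\ge\bar v$.

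Next, mix in an arbitrarily small weight of the plan that is all zeros with probability $\epsilon$ and all ones otherwise. Now $\mathbb E[V_{(1)}]<1/\alpha$ and $\mathbb P(T)\le\epsilon$. Apply Lemma B.2 with $\eta$ small. The resulting market has $\alpha\mathbb E[V_{(1)}]\le1$ and $\mathbb P(V_{(m)}<1)\le\epsilon$, so it has the required floor. As the weight and $\eta$ tend to zero, its welfare ratio tends to at most $\alpha$ times the original plan's $\mathbb E[W]$. ∎

Applying Lemma B.1 with an optimal certificate gives a useful consequence. Every plan with $\mathbb P(T)\le\epsilon$, finitely supported or not, satisfies

$$\mathrm{PoA}(\alpha,m,\epsilon)\le\alpha\,\mathbb E[W]+(1-1/e)\big[1-\alpha\,\mathbb E[V_{(1)}]\big]_+.\tag{12}$$

## C Proofs for the closed-form bounds

To verify plans, put $K_v(x):=\mathbb E[(N_v+\mathbf 1\{W=v\})\mathbf 1\{R<x\}]$. Adding $(v-x)\mathbb P(W=v,R<x)$ to both sides turns (4) into

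$$(v-x)K_v(x)\le\mathbb E[(v-R)\mathbf 1\{W=v,\,R<x\}].\tag{13}$$

To verify certificates, the following shortcut is sometimes enough.

**Lemma C.1.** *In Definition 1, suppose each $A_v$ with $v\ge1$ vanishes near $v$ and has mass at most $1$. Then (C1) implies (C2) and (C3).*

*Proof.* By (6), $v-C_v(r)\ge r+A_v(r)$. For (C2), use $A_v\ge\theta v+\phi$. For (C3), use $A_v\ge a$ and $a+\min\{\gamma,(m-2)a\}\ge\min\{\gamma,(m-1)a\}$. ∎

For instance, $\theta=1-1/e$, $k=\gamma=0$, $a=0$ and $\phi(r)=-r$ give mass $1$ and recover the bound $1-1/e$.

### C.1 Few competitors

*Proof of Theorem 3.* Put $c_0=1-ze^{-m}$ and $c_1=1-z$, and let

$$u(v)=\tfrac1e(v-c_0)^{1-1/m}(v-c_1)^{1/m}\qquad(v\ge1).$$

This function is concave, with $u(1)=ze^{-m}$. Its slope falls from $u'(1)=1-(1-e^{-m})/m$ to $1/e$. Let $(1-\theta)v-k$ be its tangent at $v=1/\alpha$. Then $0\le\theta\le1-1/e$ and $k\le u'(1)-u(1)$. Define

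$$a_0(r)=\frac{(c_0-\max\{r,c_1\})_+}m,\qquad g(r)=\frac{\big[z^{-\frac1{m-1}}(1-r)_+^{\frac m{m-1}}-z\big]_+}m,\qquad\phi_0(r)=k-\max\{r,c_0\}.$$

Take $a=a_0+g$, $\phi=\phi_0+a$ and

$$\gamma=(m-1)a(0)=\tfrac{m-1}m\big(z^{-1/(m-1)}-ze^{-m}\big).$$

The caps at $\gamma$ in (C1)–(C3) are then inactive. Since $z^{-1/(m-1)}-1\ge(1-z)/(m-1)$,

$$\gamma-k\ge\tfrac{m-1}m\big(z^{-1/(m-1)}-1\big)-\tfrac{e^{-m}}m(1-z)\ge0.$$

The definitions give the identity

$$r+(c_1-r)_++ma_0(r)=k-\phi_0(r).\tag{14}$$

Together with $mg(r)\ge(c_1-r)_+$, this proves (C1).

Write $A_v=A_v^0+g$, where $A_v^0=(\theta v+\phi_0)_++a_0$. The mass of $a_0$ is $\tau=\frac1m\ln\frac{v-c_1}{v-c_0}\le1$. Since $(1-\theta)v-k\ge u(v)=(v-c_0)e^{\tau-1}$, the mass of $(\theta v+\phi_0)_+$ is

$$\Big[\ln\frac{v-c_0}{(1-\theta)v-k}\Big]_+\le1-\tau.$$

So (6) applies to $A_v^0$. The function $g$ contributes nothing to $C_v(r)$ when $r\ge c_1$. For $r<c_1$, by (5) and $v\ge1$, it contributes at most

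$$\int_r^{c_1}\frac{x-r}{1-x}\cdot\frac1{m-1}\Big(\frac{1-x}z\Big)^{\frac1{m-1}}dx=(m-1)g(r)-(c_1-r).$$

Combining these bounds with (14),

$$v-C_v(r)\ge k-\phi_0(r)-(m-1)a(r)+(\theta v+\phi_0(r))_+.$$

Bounding the last term below by $\theta v+\phi_0(r)$ gives (C2), and bounding it below by $0$ gives (C3). The certificate has value $1-\alpha u(1/\alpha)-\alpha\gamma\epsilon$, which is (3). ∎

*Proof of Corollary 4.* Let $\kappa=1+m(e-1)\le e^m$. Then $S_m(1/e)=\kappa^{1/m}/e$, so the two expressions agree. Since $S_m$ is increasing, the claim for $\epsilon\ge1/e$ is the bound $1-1/e$.

For $\epsilon<1/e$, apply the weighted AM–GM inequality to (3):

$$1-\mathrm{PoA}\le\frac{1-\alpha}e+\alpha\Big[\frac zm\Big(\frac1e+(m-1)\Big(\frac1e-\epsilon\Big)e^{-m}\Big)+\frac{m-1}m\epsilon z^{-\frac1{m-1}}\Big].$$

Replacing $e^{-m}$ by $1/\kappa$ raises the coefficient of $z/m$ to $D=(m-(m-1)\epsilon)/\kappa$, and $D\ge1/e>\epsilon$. At $z=(\epsilon/D)^{(m-1)/m}\le1$, the bracket then equals $D^{1/m}\epsilon^{1-1/m}=\kappa^{-1/m}S_m(\epsilon)$. ∎

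*Proof of Theorem 5.* Set

$$z=\Big[\frac{e^m\epsilon}{m-(m-1)\epsilon}\Big]^{\frac{m-1}m}\le1,\qquad U=\epsilon z^{-\frac1{m-1}}=\frac{S_m(\epsilon)}e,$$

and define $c_0,c_1$ as above. Let $K(x)=\epsilon(1-x)^{-m/(m-1)}$ on $[0,c_1]$ and $K(x)=U/(1-x)$ on $[c_1,c_0]$. The two formulas agree at $c_1$.

Give the price an atom $\epsilon$ at $0$ and the measure $dK/m$ on $(0,c_0]$. The total is $1$, because $K(c_0)=m-(m-1)\epsilon$. The states are as follows.

- At price $0$, the winner has value $1$.
- On $(0,c_1]$, the winner and $m-1$ losers have value $1$.
- On $(c_1,c_0]$, the winner has value $R$ and all $m$ losers have value $1$.

Then $V_{(1)}=1$, $\mathbb P(T)=\epsilon$, and $K_1=K$ on $(0,c_0]$. For $v=1$, both sides of (13) equal $\epsilon(1-x)^{-1/(m-1)}$ on $(0,c_1]$ and $U$ on $[c_1,c_0]$. Beyond $c_0$, the left side decreases and the right side is constant. So this is a plan, and

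$$1-\mathbb E[W]=\int_{c_1}^{c_0}\frac{U\,dr}{m(1-r)}=U.$$

Now (12) gives the upper bound. At $\alpha=1$, the right side of (3) for this $z$ is

$$ze^{-m}\big(1-\tfrac{m-1}m\epsilon\big)+\tfrac{m-1}mU=U,$$

which proves equality. ∎

### C.2 Many competitors

The next three lemmas together prove Theorem 6.

**Lemma C.2.** $\mathrm{PoA}(\alpha,m,\epsilon)\le\Pi(\alpha,\epsilon)$.

*Proof.* In the first two regimes, $v:=1/\alpha>1$. For $0<u\le v-1$, give the price the distribution function

$$F(r)=\min\Big\{\epsilon,\frac u{v-r}\Big\}\ \text{ on }[0,1),\qquad F(r)=\frac u{v-r}\ \text{ on }[1,v-u].$$

One participant has value $v$. It wins whenever the price is $0$. It also wins on a part of the atom at $1$ that has probability $(u-\epsilon v)_+/(v-1)$. This fits, since the atom has size $[u/(v-1)-\epsilon]_+$. Otherwise it loses to a winner of value $R$. All other losers have value $1$ if $R\ge1$ and value $0$ if $R<1$, so $\mathbb P(T)\le\epsilon$.

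Only value $v$ needs checking in (13). The right side is $\min\{\epsilon v,u\}$ for $0<x\le1$ and $u$ for $x>1$. In both cases it is at least $(v-x)F(x-)$, so we have a plan. Since $\mathbb E[W]=u+\mathbb E[R]$, its loss is $v-\mathbb E[W]=\int_0^{v-u}F$.

In the first regime, take $u=(v-1)/e\ge\epsilon v$. The loss is $\epsilon+u$, and (12) gives the claim.

In the second regime, we may assume $\epsilon(1-\alpha)\le1/e$, since otherwise we can lower $\epsilon$ until equality holds without changing $\Pi$. Take $u=\sqrt{\epsilon v(v-1)/e}$. Then $\epsilon(v-1)\le u\le\epsilon v\le v-1$, and the loss is

$$u\ln\frac{\epsilon v}u+\epsilon\Big(1-v+\frac u\epsilon\Big)+u\ln\frac{v-1}u=2u-\epsilon(v-1).$$

Dividing by $v$ gives $1-\Pi(\alpha,\epsilon)$.

In the third regime, let $\alpha'=\sqrt{\alpha(1-\epsilon)}\le\alpha$. Use the second-regime plan for $(\alpha',1-\alpha')$ with probability $\alpha'/\alpha$, and the all-zero state otherwise. Then $\mathbb E[V_{(1)}]=1/\alpha$ and $\mathbb P(T)\le1-\alpha'^2/\alpha=\epsilon$. The welfare ratio is $\Pi(\alpha',1-\alpha')=\Pi(\alpha,\epsilon)$. ∎

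**Lemma C.3.** *Some certificate in which every $A_v$ has mass at most $1$ has value at least $\Pi(\alpha,\epsilon)-6/(m-1)^2$.*

*Proof.* *Parameters.* Let $\omega$ be the point of $[e^{-1/2},1]$ nearest to $\sqrt{\epsilon/(1-\alpha)}$, with $\omega=1$ if $\alpha=1$. Put

$$d=\omega-e^{-1/2},\qquad\bar d=1-e^{-1/2},\qquad p=\sqrt{\alpha(\omega^2-\epsilon)}.$$

In all three regimes, $\Pi=1-1/e+(p-d)_+^2$. If $p\le d$, use the certificate given after Lemma C.1. Otherwise set

$$\rho=d/p,\qquad\gamma=1-\rho,\qquad k_0=\gamma\omega^2,\qquad\lambda=1/e+\gamma dp,\qquad\theta=1-\lambda.$$

Since $\gamma p=p-d\le e^{-1/2}$ and $d\le\bar d$, we have $\bar d\le\theta\le1-1/e$. Also $\alpha(k_0-\gamma\epsilon)=\gamma p^2$ and $\theta+\gamma p^2=\Pi$.

*Two estimates.* First,

$$\lambda v-k_0\ge\frac{v(v-1)}{e(v-\rho)}\qquad(v\ge1).\tag{15}$$

If $d=0$, this is an equality. Otherwise it rearranges to

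$$(d+e^{-1/2})^2\le\frac{d^2}{\rho/v}+\frac{1/e}{1-\rho/v},$$

which is the Cauchy–Schwarz inequality.

Second, let $v_1=(1-k_0)/\theta$, which is at least $1$ by (15). Then

$$1-\frac\rho{v_1}=\lambda+\frac{\gamma-k_0}{v_1}=\frac1e+\gamma\Big[dp+(\bar d-d)\frac{1+\omega}{v_1}\Big].$$

We have $p(1-k_0)=d+\gamma p(1+\omega)(\bar d-d)\le(1+\omega)\bar d$, and also $d\le\omega\bar d$. Since $1/v_1\ge\bar d/(1-k_0)$, these give $(1+\omega)/v_1\ge\max\{p,\bar d+d\}$. As $p>d$, the bracket is at least $\bar d\bar p$, where $\bar p=\max\{p,\bar d\}$.

Put $\sigma=\sqrt e\,\gamma\bar p/2\in(0,1/2]$. By convexity of the exponential, $e(1-\rho/v_1)\ge1+2\sigma(\sqrt e-1)\ge e^\sigma$. Using the first term below for $v\ge v_1$ and the second for $v\le v_1$, we obtain

$$\max\Big\{1-\frac\rho v,\ \lambda+\frac{\gamma-k_0}v\Big\}\ge e^{\sigma-1}\qquad(v\ge1).\tag{16}$$

*The certificate.* Set

$$\delta=\frac{3\gamma}{e\sigma(m-1)^2},\qquad y=\frac\gamma{e^{2(m-1)\sigma/3}-1},\qquad k=k_0-\delta,$$

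$$a(r)=\frac{\min\{(1-r)_+,\gamma\}}{m-1},\qquad\phi(r)=k-r-(m-1)a(r).$$

Both functions are nonincreasing, and (C1) holds with equality. We show that $A_v$ has mass at most $1$ for every $v\ge1+y$.

Let $h=\theta v+k-1$, which is the constant value of $\theta v+\phi$ on $[\rho,1]$. Let $u=v-1-h=\lambda v-k_0+\delta$. Since $u>0$, the function $A_v$ vanishes near $v$.

Suppose first that $h\le\sigma u/3$. The mass splits into three parts.

- On $[0,\rho]$, $A_v$ decreases at rate at most $1$, and only where $r\le\theta v+k_0-\gamma$. By (16), this contributes at most $1-\sigma$.
- The interval $[\rho,1]$ contributes at most $\frac1{m-1}\ln(1+\gamma/y)=2\sigma/3$.
- The interval $[1,v)$ contributes $\ln(1+h_+/u)\le\sigma/3$.

Now suppose that $h>\sigma u/3$. By (15), the two outer intervals together contribute at most

$$\ln\frac v{v-\rho}+\ln\frac{v-1}u\le1+\ln\frac{u-\delta}u\le1-\frac\delta u.$$

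On $[\rho,1]$, the function $A_v=\max\{a,h\}$ decreases only where $1-r>(m-1)h$. Using $v-r\ge1-r$ and $\ln t\le t/e$, this interval contributes at most

$$\frac1{m-1}\Big[\ln\frac\gamma{(m-1)h}\Big]_+\le\frac\gamma{e(m-1)^2h}\le\frac\delta u.$$

In both cases the total is at most $1$.

Now divide all prices, values, $a$, $\phi$, $k$ and $\gamma$ by $1+y$. This preserves masses and (C1), and the mass bound now holds for all $v\ge1$. Lemma C.1 gives a certificate of value

$$\theta+\frac{\gamma p^2-\alpha\delta}{1+y}\ge\Pi-\delta-y\gamma p^2.$$

Finally, $e^t-1\ge t+t^2/2+t^3/6\ge1.3\,t^2$ for $t\ge0$, so

$$(m-1)^2\big(\delta+y\gamma p^2\big)\le\frac6{e^{3/2}\bar d}+\frac9{1.3\,e}<3.41+2.55<6.\qquad∎$$

**Lemma C.4.** *For every $m$, there are $\alpha$ and $\epsilon$ with $\mathrm{PoA}(\alpha,m,\epsilon)=1-1/e$ and $\Pi(\alpha,\epsilon)\ge1-1/e+\Omega(m^{-2})$.*

*Proof.* Let $\mathcal P_v$ be the plan whose price has distribution function $v/(e(v-r))$ on $[0,(1-1/e)v]$. A participant of value $v$ wins at price $0$ and otherwise loses to a winner of value $R$. This satisfies (13), and $\mathbb E[W]=(1-1/e)v$.

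Put $y=1/(100m)$ and $q=6my^2=0.06\,y$. Mix $\mathcal P_1$ with weight $q$ and $\mathcal P_4$ with weight $1-q$. In the states of $\mathcal P_4$ with $R\ge1-y$, give the remaining $m-1$ losers value $1$.

This change affects (13) only for $v=1$ and $x>1-y$. There the right side is $q/e$. The price density of $\mathcal P_4$ on $(0,1)$ is below $1$, so the left side is at most $y(q+my)\le q/3$. Hence we still have a plan, and its welfare ratio is $1-1/e$.

By (12), $\mathrm{PoA}=1-1/e$ at

$$\alpha=\frac1{4-3q},\qquad\epsilon=\frac4{e(3+y)}+q.$$

This pair lies in the second regime, and

$$\epsilon(1-\alpha)\le\frac3{e(3+y)}+q\le\frac1e-\frac y{20}.$$

Therefore $\Pi-(1-1/e)\ge e\,y^2/1600$. ∎

*Proof of Remark 7.* Take the certificate of Lemma C.3, with $A_v$ defined for $v<1$ as in Lemma B.1. Every mass is at most $1$, so type $v$ can draw its bid from $\nu_v(dx)/(v-x)$ and bid $0$ with the remaining probability. Against rival bids of at most $R$, this earns at least $A_v(R)$ by (5). Summing the no-gain conditions and adding revenue gives

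$$\mathbb E[W]\ge\mathbb E\Big[R+\sum_iA_{V_i}(R)\Big].$$

The integrand is at least $\theta V_{(1)}+k-\gamma\mathbf 1_T$. This follows from (C1) when $V_{(1)}\ge1$, and from the definition of $A_v$ otherwise. Hence (7) holds. ∎
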